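# Operator-valued Hardy spaces for every $p>0$, via a logarithmic stopping time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Xiong and Xu proved that, for $1\le p<\infty$, all nondegenerate radial and conic square functions define the same operator-valued Hardy space. We prove an inequality between the singular value functions of any two such square functions. It extends their theorem to all $p>0$, and identifies exactly the symmetric quasi-Banach spaces in which the theorem holds. We also obtain atomic decompositions with $p$-summable coefficients for $0<p<1$, on $\mathbb R^d$ and for noncommutative martingales. The main tool is a determinant inequality for Cuculescu's projections.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $\mathcal N=L_\infty(\mathbb R^d)\bar\otimes\mathcal M$, with trace $\nu=\int\otimes\,\tau$. We write $|y|^2=y^*y$, and $\mu_t$ denotes the generalized singular numbers. With $\Phi_\varepsilon=\varepsilon^{-d}\Phi(\cdot/\varepsilon)$, put
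$$
s_\Phi f(x)^2=\int_0^\infty|\Phi_\varepsilon*f(x)|^2\frac{d\varepsilon}{\varepsilon},\qquad
S_\Phi f(x)^2=\int_{|y|<\varepsilon}|\Phi_\varepsilon*f(x+y)|^2\frac{dy\,d\varepsilon}{\varepsilon^{d+1}}.
$$

### 1.1. Previous results

Mei [M] defined the column Hardy space $\mathcal H_p^c$, $1\le p<\infty$, using the derivative of the Poisson kernel. Xia, Xiong and Xu [XXX, Theorems 1.3–1.5] proved that
$$
\|s_\Phi f\|_p\approx\|S_\Phi f\|_p\approx\|f\|_{\mathcal H_p^c}\qquad(1\le p<\infty)
$$
for every nondegenerate Schwartz function $\Phi$ of mean zero. They also treated discrete square functions, fractional derivatives of the Poisson kernel, and quantum tori. They point out that their duality method cannot handle $p<1$. The classical proofs in that range use pointwise maximal functions, which are unavailable for operators.

Later work treats Triebel–Lizorkin spaces [XXY, XX1], local Hardy spaces [XX2] and spaces of homogeneous type [FHW]. To my knowledge, all these characterizations require $p\ge1$.

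More is known for martingales. For $p<1$, Randrianantoanina [R2] proved interpolation theorems. Chen, Randrianantoanina and Xu [CRX] proved a decomposition into algebraic atoms and a weak form of the atomic decomposition, with $\ell_1$ instead of $\ell_p$ control of the coefficients. The full atomic decomposition was known for $p=1$ [BCPY, CRX].

### 1.2. Definitions

A *system of order $a>0$* consists of a compact metric space $Z$, a finite Borel measure $\sigma$ on $Z$, and symbols $m_z\in C^\infty(\mathbb R^d\setminus\{0\})$. We require all $\xi$-derivatives to be jointly continuous in $(z,\xi)$, and
$$
|\partial^\beta m_z(\xi)|\le C_{\beta,L}|\xi|^{a-|\beta|}(1+|\xi|)^{-L}\quad\text{for all }\beta,L. \tag{1}
$$
Its square function is
$$
\mathsf Sf=\Big(\sum_{j\in\mathbb Z}\int_Z|m_z(2^{-j}D)f|^2\,d\sigma(z)\Big)^{1/2},
$$
where $m(D)$ is the Fourier multiplier with symbol $m$. The system is *nondegenerate* if for each $\xi\ne0$ there is a $j$ with $\int|m_z(2^{-j}\xi)|^2d\sigma>0$.

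For example, take $Z=\{|y|\le2\}\times[1,2]$ and $m_{y,\varepsilon}(\xi)=e^{2\pi iy\cdot\xi}\widehat\Phi(\varepsilon\xi)$. The measures
$$
\delta_0\otimes\frac{d\varepsilon}{\varepsilon},\qquad 1_{|y|<\varepsilon}\frac{dy\,d\varepsilon}{\varepsilon^{d+1}},\qquad\delta_0\otimes\delta_1,\qquad1_{|y|<1}dy\otimes\delta_1
$$
give $s_\Phi$, $S_\Phi$ and the two discrete square functions of [XXX]. The nondegeneracy conditions of [XXX] imply ours. A Schwartz function of mean zero has order $1$. The symbol $|\xi|^ae^{-2\pi|\xi|}$ has order $a$, and for $a=1$ it gives Mei's square functions up to a constant.

Put
$$
\|\phi\|_{b,J}=\max_{|\beta|\le J}\sup_x(1+|x|)^{d+b+|\beta|}|\partial^\beta\phi(x)|.
$$
A distribution $f$ is *admissible* (for order $a$) if $f(\phi)=g(\phi)h$, where $h\ge0$ is $\tau$-measurable and $g:\mathcal S(\mathbb R^d)\to\mathcal M$ is linear with $\|g(\phi)\|\le C\|\phi\|_{b,J}$ for some $J$ and some $0<b<a$. Section 4 shows that $m_z(2^{-j}D)f$ is then well defined.

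Every function considered in [XXX, Theorem 1.3] is admissible for $a>1/2$. Indeed, take $h^2=\int|f|^2(1+|x|^{d+1})^{-1}dx$. Cauchy–Schwarz gives the factorization, with $\|g(\phi)\|^2\le\int|\phi|^2(1+|x|^{d+1})dx$. Similarly, every $f\in L_2(\mathcal N)$ is admissible for every $a$.

Let $Q_N=[-2^N,2^N)^d$. For a series of positive functions we define
$$
\mu_t\Big(\sum_jY_j\Big)=\sup_N\mu_t\Big(1_{Q_N}\sum_{|j|\le N}Y_j\Big)\in[0,\infty].
$$
This agrees with the usual definition when the sum is a measurable operator. It defines $\mu_t(\mathsf Sf)^2$ without any finiteness assumption.

### 1.3. New results

**Theorem A.** *Let $\mathsf S,\mathsf S'$ be systems of order $a$, with $\mathsf S$ nondegenerate, and let $0<\kappa<1$. For every admissible $f$ and every $t>0$,*
$$
\mu_t(\mathsf S'f)^2\le C\sup_{s>0}\ \min(s^\kappa,s^{1/\kappa})\,\mu_{st}(\mathsf Sf)^2.
$$
*The constant depends only on $d$, $\kappa$ and the two systems. The same holds for $\mathbb Z^d$-periodic $g$, with singular numbers taken in $L_\infty(\mathbb T^d)\bar\otimes\mathcal M$.*

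Let $E$ be a symmetric quasi-Banach function space on $(0,\infty)$, and write $\|Y\|_E=\|\mu(Y)\|_E$. Recall that $E$ has *finite upper Boyd index* if and only if the dilation $u\mapsto u(s\,\cdot)$ has norm less than $1$ on $E$ for some $s>1$.

**Theorem B.** *The following are equivalent.*

1. *$E$ has finite upper Boyd index.*
2. *For any two nondegenerate systems, $\|\mathsf Sf\|_E\approx\|\mathsf S'f\|_E$, uniformly in $\mathcal M$ and in $f$ admissible for both.*
3. *Mei's Poisson square functions satisfy $\|S_\Phi f\|_E\lesssim\|s_\Phi f\|_E$ for admissible $f$ when $\mathcal M=L_\infty(0,\infty)$.*

*In particular, the characterizations of [XXX] hold in $L_p$ and in $L_{p,q}$ for all $0<p<\infty$ and $0<q\le\infty$.*

**Corollary.** *The inequality of Theorem A and the implication $1\Rightarrow2$ hold for all distributions on a quantum torus, with constants independent of the deformation matrix.*

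Now fix $0<p\le1$ and an integer $n_0\ge\lfloor d(1/p-1)\rfloor$. A *$p$-atom* is a function $\mathfrak a\in L_2(\mathcal N)$, supported in a cube $Q$, such that for some finite-trace projection $e\in\mathcal M$,
$$
\mathfrak a=\mathfrak ae,\qquad\|\mathfrak a\|_2\le(|Q|\tau(e))^{1/2-1/p},\qquad\int x^\beta\mathfrak a(x)\,dx=0\quad(|\beta|\le n_0).
$$

**Theorem C.** *Let $0<p\le1$, let $\mathsf S$ be nondegenerate, and let $f\in L_2(\mathcal N)$.*

*(a) We have $\|\mathsf Sf\|_p^p\approx\inf\sum_i|c_i|^p$. The infimum is over all expansions $f=\sum_ic_i\mathfrak a_i$ into $p$-atoms that converge for $\|\mathsf S(\cdot)\|_p$.*

*(b) Let $R=(R_n):L_2(\mathbb R^d)\to L_2(\mathbb R^d;\ell_2)$ be linear and bounded. Suppose that $\|Ru\|_{L_p(\ell_2)}\lesssim\|u\|_{H^p}$ for scalar $u\in H^p\cap L_2$. Then*
$$
\Big\|\Big(\sum_n|R_nf|^2\Big)^{1/2}\Big\|_p\lesssim\|\mathsf Sf\|_p.
$$

By (b), the upper square function estimate needs no more kernel regularity than it does for scalar functions.

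For the last result, let $\tau(1)=1$ and let $(\mathcal M_j)_{j\ge1}$ be a filtration with conditional expectations $\mathbb E_j$. As in [CRX], $\mathsf h_p^c$ is the completion of the finite bounded martingales under
$$
\|x\|_{\mathsf h_p^c}=\Big\|\Big(|x_1|^2+\sum_{j\ge1}\mathbb E_j|dx_{j+1}|^2\Big)^{1/2}\Big\|_p.
$$
A *$(p,2)_c$-atom* satisfies $\mathbb E_i\mathfrak a=0$, $\mathfrak a=\mathfrak ae$ and $\|\mathfrak a\|_2\le\tau(e)^{1/2-1/p}$ for some $i$ and some projection $e\in\mathcal M_i$.

**Theorem D.** *Let $0<p\le1$. Every $x\in\mathsf h_p^c$ has an expansion $x=\sum c_i\mathfrak a_i$, convergent in $\mathsf h_p^c$, with $\sum|c_i|^p\le C_p\|x\|_{\mathsf h_p^c}^p$. Each $\mathfrak a_i$ is a $(p,2)_c$-atom or lies in the unit ball of $L_p(\mathcal M_1)$.*

The converse estimate is known [CRX, Section 3]. Hence $\mathsf h_p^c=\mathsf h_{p,\mathrm{at}}^c$, which settles the atomic decomposition problem discussed there. Row versions of all our results follow by taking adjoints.

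### 1.4. Standard tools

We use the basic properties of singular numbers (see [FK]). They are monotone on positive operators, and continuous in operator norm and along increasing nets. They satisfy
$$
\mu_{s+t}(X+Y)\le\mu_s(X)+\mu_t(Y),\qquad \mu_t(X)\le t^{-1/r}\|X\|_r.
$$
For $p\le1$, the functional $\|\cdot\|_p^p$ is subadditive and lower semicontinuous for convergence in measure.

For scalar $k$ and operator-valued $u$, we have the Cauchy–Schwarz inequality
$$
\Big|\int ku\Big|^2\le\int|k|\cdot\int|k|\,|u|^2. \tag{2}
$$
Junge's dual Doob inequality [J] states that, for a filtration and positive operators $Y_j$,
$$
\Big\|\sum_j\mathbb E_jY_j\Big\|_r\le C_r\Big\|\sum_jY_j\Big\|_r\qquad(1\le r<\infty). \tag{3}
$$

## 2. A logarithmic stopping-time estimate

In this section $(\mathcal R,\nu)$ is any semifinite von Neumann algebra.

**Lemma 1.** *Let $0\le X_1\le\dots\le X_n$ belong to $\mathcal R$. Let $1=q_0\ge q_1\ge\dots\ge q_n$ be projections with $T=\nu(1-q_n)<\infty$. Put $\pi_j=q_{j-1}-q_j$ and $W_j=q_{j-1}X_jq_{j-1}$. Then*
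$$
\sum_{j=1}^n\nu\big(\pi_jW_j(1+W_j)^{-1}\big)\le\int_0^T\log(1+\mu_s(X_n))\,ds.
$$

*Proof.* For a finite-trace projection $r$ and a positive invertible $Y$, put $\ell_r(Y)=-\nu(\log(rYr))$. Logarithms and inverses of compressions are taken in the corresponding corner, and $\ell_0=0$. The functional $\ell_r$ is decreasing in $Y$.

Let $\pi$ be a finite-trace projection orthogonal to $r$. Schur's determinant formula says that
$$
\ell_{r+\pi}(Y)=\ell_r(Y)-\nu\Big(\log\big(\pi Y\pi-\pi Yr(rYr)^{-1}rY\pi\big)\Big). \tag{4}
$$
To see this, use block Gaussian elimination in the finite algebra $(r+\pi)\mathcal R(r+\pi)$ and the multiplicativity of the Fuglede–Kadison determinant [FuK]. The triangular factors have the form $1+y=e^y$ with $y^2=0$ and $\nu(y)=0$, so they have determinant $1$.

Put $r_j=1-q_j$ and $Y_j=(1+X_j)^{-1}$, with $Y_0=1$. For $r=r_{j-1}$ and $q=q_{j-1}$, block inversion gives
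$$
qY_jq-qY_jr(rY_jr)^{-1}rY_jq=(qY_j^{-1}q)^{-1}=q(1+W_j)^{-1}q.
$$
Compress this identity by $\pi_j\le q$ and apply (4). Since $Y_j\le Y_{j-1}$ and $-\log u\ge1-u$, we get
$$
\begin{aligned}
\ell_{r_j}(Y_j)&=\ell_{r_{j-1}}(Y_j)+\ell_{\pi_j}\big((1+W_j)^{-1}\big)\\
&\ge\ell_{r_{j-1}}(Y_{j-1})+\nu\big(\pi_jW_j(1+W_j)^{-1}\big).
\end{aligned}
$$
Thus the sum in the statement is at most $\ell_{r_n}(Y_n)$. Operator concavity of the logarithm gives $\log(rYr)\ge r(\log Y)r$. Therefore
$$
\ell_{r_n}(Y_n)\le\nu\big(r_n\log(1+X_n)\big)\le\int_0^T\log(1+\mu_s(X_n))\,ds.\qquad\square
$$

Let $0=A_0\le A_1\le\dots\le A_n$ belong to $\mathcal R$, and suppose that the support of $A_n$ has finite trace. For $\lambda>0$, define Cuculescu's projections [C] by
$$
q_0=1,\qquad\pi_j=1_{(\lambda,\infty)}(q_{j-1}A_jq_{j-1}),\qquad q_j=q_{j-1}-\pi_j.
$$
Then $q_jA_jq_j\le\lambda$. If $(A_j)$ is adapted to a filtration, so is $(q_j)$. By induction, $1-q_j$ lies under the support of $A_n$. Hence $T=\nu(1-q_n)$ is finite.

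**Lemma 2.** *We have*
$$
T\le2\int_0^T\log\big(1+\mu_s(A_n)/\lambda\big)\,ds. \tag{5}
$$
*If $U_j\ge0$ and $V_j=\sum_{i\le j}U_i\le A_j$ for all $j$, then*
$$
\sum_j\nu\big((q_j-q_n)U_j\big)\le2\lambda\int_0^T\log\big(1+\mu_s(V_n)/\lambda\big)\,ds. \tag{6}
$$

*Proof.* Apply Lemma 1 with $X_j=A_j/\lambda$. Since $\pi_j=1_{(1,\infty)}(W_j)$, the $j$th summand is at least $\nu(\pi_j)/2$. This proves (5).

Next apply Lemma 1 with the same projections and $X_j=V_{j-1}/\lambda$, where $V_0=0$. Now $W_j\le1$, so $W_j(1+W_j)^{-1}\ge W_j/2$. Hence $\sum_k\nu(\pi_kV_{k-1})$ is at most the right side of (6). This sum equals $\sum_{j<k}\nu(\pi_kU_j)$, which is the left side of (6). $\square$

The usual Cuculescu estimate has $\mu_s(A_n)/\lambda$ in place of the logarithm in (5). The logarithm is what gives access to every $p>0$.

## 3. An inequality for averages

In this section $\tau$ is finite. Fix $t_0>0$ and $0<\kappa<1$, and put
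$$
w(t)=\min\big((t/t_0)^\kappa,(t/t_0)^{1/\kappa}\big),\qquad[Y]=\sup_{t>0}w(t)\mu_t(Y),\qquad\theta=\kappa^2/4.
$$
The constants in Propositions 3 and 4 do not depend on $t_0$ or $\mathcal M$. For $s\ge1$ we have $s^\kappa\le w(st)/w(t)\le s^{1/\kappa}$. Writing $t=\sum_{l\ge0}2^{-l-1}t$, we obtain for norm convergent series
$$
\Big[\sum_{l\ge0}Y_l\Big]\le\sum_{l\ge0}2^{(l+1)/\kappa}[Y_l]. \tag{7}
$$

Let $\mathcal D_j$ be the dyadic cubes of side $2^{-j}$, with conditional expectation $\mathbb E_j$. Let $M_iY(x)$ be the mean of $Y$ over $x+[-2^{-i},2^{-i}]^d$. For $Y\ge0$ and $i\le j$, inclusion of cubes gives
$$
M_iY\le2^d\,\mathbb E_jM_{i-1}Y\le4^dM_{i-2}Y. \tag{8}
$$
For a positive sequence $U=(U_j)$ and an integer $l\ge0$, put
$$
\mathcal T_lU=\sum_jM_{j-l}U_j.
$$
For finite positive sequences we have, uniformly in $l$,
$$
\|\mathcal T_lU\|_r\le2^dC_r\Big\|\sum_jU_j\Big\|_r\qquad(1\le r<\infty). \tag{9}
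$$
Indeed, the average of $\mathbb E_{i-1}$ over translations of the grid is convolution with $2^{(i-1)d}\prod_{v=1}^d(1-2^{i-1}|x_v|)_+$. This kernel dominates that of $2^{-d}M_i$. So (9) follows by averaging (3) over translations by points of a sufficiently large dyadic cube.

Everything in this section also applies on $\mathbb T^d$. There $M_i$ and $\mathbb E_j$ act on periodic functions, $\mathcal D_j=\{\mathbb T^d\}$ for $j\le0$, and $Q_N$ means the whole torus.

**Proposition 3.** *Let $U_j,A_j$, $|j|\le N$, be bounded positive functions supported in $Q_N$. Suppose that $A_j$ increases with $j$, that $\mathbb E_jA_j=A_j$, and that $\sum_{i\le j}U_i\le A_j$. Put $V=\sum_jU_j$ and $A=A_N$. Then*
$$
[\mathcal T_lU]\le C_{d,\kappa}\,2^{ld/\kappa}[A]^{1-\theta}[V]^\theta.
$$

*Proof.* We may assume $V\ne0$. Put $\delta=([V]/[A])^\theta\le1$. For $s\le t$ we have $\mu_s(Y)\le(t/s)^{1/\kappa}[Y]/w(t)$. Since $\log(1+u)\le u^\theta/\theta$, it follows that
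$$
\int_0^t\log\big(1+\mu_s(Y)/\lambda\big)\,ds\le\frac{2t}{\theta}\Big(\frac{[Y]}{\lambda w(t)}\Big)^\theta\qquad(t,\lambda>0). \tag{10}
$$

Fix $t>0$. Take the Cuculescu projections of $(A_j)$ at the level
$$
\lambda=(8/\theta)^{1/\theta}[A]/w(t),
$$
and put $q=q_N$ and $T=\nu(1-q)$. If $T\ge t$, then (5) and (10), the latter applied at $T$, give $T\le T/2$. Hence $T<t$.

Since $1=q+(q_j-q)+(1-q_j)$, inequality (2) gives $\mathcal T_lU\le3(Y_1+Y_2+Y_3)$. Here $Y_1,Y_2,Y_3$ are the images under $\mathcal T_l$ of the sequences
$$
qU_jq,\qquad(q_j-q)U_j(q_j-q),\qquad(1-q_j)U_j(1-q_j).
$$

*The term $Y_1$.* We have $\mu_s(qVq)\le\min(\lambda,\mu_s(V))$. For $s\le t$, this is at most $\lambda^{1-\theta}\mu_s(V)^\theta\le\lambda\delta(t/s)^{\kappa/4}$. For $s\ge t$, it is at most $\lambda\delta(t/s)^\kappa$. With $r=2/\kappa$, we get $\|qVq\|_r^r\le3t(\lambda\delta)^r$. By (9),
$$
\mu_t(Y_1)\le t^{-1/r}\|Y_1\|_r\le C\lambda\delta.
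$$

*The term $Y_2$.* The averages preserve the trace. By (6), (10) and $T<t$,
$$
\mu_t(Y_2)\le\frac1t\sum_j\nu\big((q_j-q)U_j\big)\le C\lambda\delta.
$$

*The term $Y_3$.* Write $\pi_k=\sum_{Q\in\mathcal D_k}1_Q\pi_{k,Q}$, with projections $\pi_{k,Q}\in\mathcal M$. Set
$$
P(x)=\bigvee\big\{\pi_{k,Q}:\ |k|\le N,\ Q\in\mathcal D_k,\ \operatorname{dist}_\infty(x,Q)\le2^{l-k}\big\}.
$$
Then $\nu(P)\le3^d2^{ld}T$. If $|x-y|_\infty\le2^{l-j}$, then $1-q_j(y)=\sum_{k\le j}\pi_k(y)\le P(x)$. Thus $Y_3=PY_3P$, and $\mu_s(Y_3)=0$ for $s\ge3^d2^{ld}t$.

With $t'=(2+3^d2^{ld})t$, the three estimates give
$$
w(t')\mu_{t'}(\mathcal T_lU)\le C2^{ld/\kappa}w(t)\lambda\delta\le C2^{ld/\kappa}[A]\delta.
$$
Take the supremum over $t$. $\square$

Call a nonnegative sequence $(\gamma_l)_{l\ge0}$ *rapid* if $\gamma_l=O(2^{-lL})$ for every $L$.

**Proposition 4.** *Let $(U_j)_{j\in\mathbb Z}$ be positive norm continuous functions with $\|U_j(x)\|\le C_02^{|j|B}(1+|x|)^B$ for some $C_0,B>0$. Suppose that, for a rapid sequence $\gamma$ and every $j$,*
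$$
U_j\le\sum_{i\le j}\sum_{k\ge j}\gamma_{k-i}M_iU_k. \tag{11}
$$
*Then*
$$
X(U):=\sup_{l\ge0}2^{-ld/\kappa}[\mathcal T_lU]\le C\Big[\sum_jU_j\Big],
$$
*where $C$ depends only on $d,\kappa,\gamma$.*

*Proof.* Put $V=\sum_jU_j$. We may assume $[V]<\infty$.

*Step 1: the case $X(U)<\infty$.* For $|n|\le N$ define
$$
A_n=2^d1_{Q_N}\sum_{j=-N}^n\ \sum_{i\le j}\sum_{k\ge j}\gamma_{k-i}\,\mathbb E_jM_{i-1}U_k.
$$
The series converges in norm, because $\gamma$ is rapid and $U$ satisfies the growth bound. The sequence $(A_n)$ is increasing and adapted. By (8) and (11), it dominates the partial sums of $(1_{Q_N}U_j)_{|j|\le N}$.

If $k-i=l$, there are at most $l+1$ choices of $j$. So (8) also gives
$$
A_N\le4^d1_{Q_N}\sum_{l\ge0}(l+1)\gamma_l\sum_{|k|\le N+l}M_{k-l-2}U_k.
$$
By (7), $[A_N]\le CX(U)$. Apply Proposition 3 and let $N\to\infty$. We get $X(U)\le CX(U)^{1-\theta}[V]^\theta$, and hence $X(U)\le C[V]$.

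*Step 2: $X(U)$ is finite.* We adapt a damping argument from the scalar theory; see [Ry]. Let $B'=B+d+1$ and
$$
\omega_j^N(x)=1_{j\ge-N}(1+2^{j-N})^{-B'}(1+2^{-N}|x|)^{-B'}.
$$
On the torus, omit the last factor. If $j\ge-N$, $i\le j\le k$ and $|x-y|_\infty\le2^{-i}$, then
$$
\omega_j^N(x)\le(1+\sqrt d)^{B'}2^{(k-i)B'}\omega_k^N(y).
$$
Therefore $U^N=(\omega_j^NU_j)$ satisfies (11) with a rapid sequence independent of $N$.

Moreover, $\sum_j(\|U_j^N\|_1+\|U_j^N\|_\infty)<\infty$. Thus $\mu_t(\mathcal T_lU^N)\le C_N\min(1,1/t)$ uniformly in $l$, and so $X(U^N)<\infty$. Step 1 gives $X(U^N)\le C_B[V]$, uniformly in $N$.

Since $\omega_j^N\to1$ locally uniformly, we conclude that $X(U)\le C_B[V]<\infty$. Step 1 now applies to $U$ itself and removes the dependence on $B$. $\square$

## 4. Proof of Theorem A

**A reproducing formula.** Let $(m_z)$ and $(m'_{z'})$ be the symbols of $\mathsf S$ and $\mathsf S'$. By nondegeneracy and compactness, there is $0\le\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ such that
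$$
H(\xi)=\sum_k\chi(2^{-k}\xi)\int|m_z(2^{-k}\xi)|^2d\sigma(z)>0\qquad(\xi\ne0).
$$
Put $\vartheta_z=\chi\overline{m_z}/H$ and $\psi=\int\vartheta_zm_z\,d\sigma$. Since $H(2\xi)=H(\xi)$, we have $\sum_k\psi(2^{-k}\xi)=1$ for $\xi\ne0$. The function $\eta=1-\sum_{k\ge1}\psi(2^{-k}\cdot)$ belongs to $C_c^\infty(\mathbb R^d)$.

Let $n$ be a symbol of either system, and let $\vartheta$ be $\psi$ or one of the $\vartheta_z$. Let $K_{j,k}$ be the inverse Fourier transform of $n(2^{-j}\xi)\vartheta(2^{-k}\xi)$. Rescaling, (1) and integration by parts give, uniformly in $n$ and $\vartheta$,
$$
|\partial^\beta K_{j,k}(x)|\le C_{\beta,L}\min\big(2^{(k-j)a},2^{-(k-j)L}\big)\,2^{k(d+|\beta|)}(1+2^k|x|)^{-L}. \tag{12}
$$
In particular, $\|K_{0,k}\|_{b,J}$ is $O(2^{k(a-b)})$ as $k\to-\infty$, and it decays rapidly as $k\to+\infty$.

Take $\vartheta=\psi$. It follows that the kernel of $n$ lies in the $\|\cdot\|_{b,J}$-closure of $\mathcal S$, and that its dyadic decomposition converges in this norm. The map $g$ extends to that closure, on which translations and dilations have polynomially growing norms. Consequently $n(2^{-j}D)g$ is a norm continuous function bounded by $C2^{|j|B}(1+|x|)^B$ for some $B$. Its dyadic decomposition converges locally uniformly, and uniformly in $n$. We set $n(2^{-j}D)f=(n(2^{-j}D)g)h$.

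**Reduction to a finite trace.** Let $e$ run through the finite-trace projections lying under $1_{[0,c]}(h)$ for some $c$. They form a net increasing to $1$.

A truncation of $(\mathsf Sf)^2$ has the form $hYh$ with $Y\ge0$ bounded. The corresponding truncation for $fe$ has the same singular numbers as $Y^{1/2}hehY^{1/2}$, which increases to $Y^{1/2}h^2Y^{1/2}$. Hence $\mu_t(\mathsf Sf)=\sup_e\mu_t(\mathsf S(fe))$, and likewise for $\mathsf S'$.

We may therefore replace $f$ by $fe$. Then $u_{j,z}=m_z(2^{-j}D)f$ and $u'_{j,z'}=m'_{z'}(2^{-j}D)f$ take values in $\mathcal Me$. The functions
$$
U_j=\int|u_{j,z}|^2d\sigma(z),\qquad U'_j=\int|u'_{j,z'}|^2d\sigma'(z')
$$
take values in the finite-trace algebra $e\mathcal Me$, and satisfy the growth bound of Proposition 4.

**Domination by averages.** Let $\overline K_{j,k}$ be the supremum of $|K_{j,k}|$ over $n$ and $\vartheta$. There is a rapid sequence $\gamma$, depending only on the systems, such that for $Y\ge0$,
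$$
\overline K_{j,k}*Y\le2^{-a|j-k|}\sum_{i\le k}\gamma_{k-i}M_iY\qquad\text{for all }j,k, \tag{13}
$$
$$
\overline K_{j,k}*Y\le\sum_{i\le j}\gamma_{k-i}M_iY\qquad\text{for }k\ge j. \tag{14}
$$
For (14), split $\mathbb R^d$ into the cube $|x|_\infty\le2^{-j}$, indexed by $i=j$, and the shells $2^{-i-1}<|x|_\infty\le2^{-i}$ with $i<j$. By (12), the kernel is at most $C_L2^{id}2^{-(k-i)L}$ on the $i$th piece, for every $L$. Take the infimum over $L$. For (13), argue in the same way, starting with the cube $|x|_\infty\le2^{-k}$.

**Verification of (11).** For $\zeta\in Z$, the reproducing formula gives
$$
u_{j,\zeta}=\eta(2^{-j}D)u_{j,\zeta}+\sum_{k>j}\int_Zm_\zeta(2^{-j}D)\vartheta_z(2^{-k}D)u_{k,z}\,d\sigma(z).
$$
The kernel of $\eta(2^{-j}D)$ obeys (12) with $k=j$, and $\sum_k\|\overline K_{j,k}\|_1\le C$. Apply (2), integrate in $\zeta$, and use (14). This gives (11), with a rapid sequence independent of $f$. By Proposition 4,
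$$
X(U)\le C\Big[\sum_jU_j\Big]. \tag{15}
$$

**Comparison of the systems.** The function $u'_{j,z'}$ is the locally uniform limit, as $R\to\infty$, of
$$
v_{j,z'}^R=\sum_{|k|\le R}\int_Zm'_{z'}(2^{-j}D)\vartheta_z(2^{-k}D)u_{k,z}\,d\sigma(z).
$$
By (2) and (13),
$$
\sum_{|j|\le N}\int|v_{j,z'}^R|^2d\sigma'(z')\le C\sum_{l\ge0}\gamma_l\sum_{|k|\le R}M_{k-l}U_k.
$$
Restrict to $Q_N$ and apply (7). Let $R\to\infty$, and then $N\to\infty$. Together with (15), this gives
$$
\Big[\sum_jU'_j\Big]\le CX(U)\le C\Big[\sum_jU_j\Big].
$$
Since $w(t_0)=1$, Theorem A follows at $t=t_0$. All pointwise estimates above apply to periodic functions, and Section 3 covers the torus. So the periodic case is proved as well. $\square$

## 5. Proofs of Theorem B and the Corollary

**$1\Rightarrow2$.** Put $u(t)=\mu_t(\mathsf Sf)$, and suppose $u\in E$. Theorem A gives
$$
\mu_t(\mathsf S'f)\le C\sum_{k\ge0}2^{k\kappa/2}u(2^kt)+C\sum_{k\ge1}2^{-k/(2\kappa)}u(2^{-k}t).
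$$
By assumption, $\|u(2^k\cdot)\|_E\le C2^{-\epsilon k}\|u\|_E$ for some $\epsilon>0$. Symmetry and the quasi-triangle inequality give $\|u(2^{-k}\cdot)\|_E\le C_E^k\|u\|_E$.

For small $\kappa$, the quasi-norms of the terms in both series therefore decay geometrically. By the Aoki–Rolewicz theorem, $E$ has an equivalent quasi-norm some positive power of which is subadditive. Hence $\|\mathsf S'f\|_E\le C\|\mathsf Sf\|_E$. Now exchange the two systems.

**$2\Rightarrow3$** is immediate.

**$3\Rightarrow1$.** Let $\widehat\Phi(\xi)=|\xi|e^{-2\pi|\xi|}$. Choose a nonzero odd function $\varphi$ with $\widehat\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. The map $x\mapsto(\Phi_\varepsilon*\varphi(x))_{\varepsilon>0}$ is an odd Schwartz function with values in $L_2(d\varepsilon/\varepsilon)$. Hence $s_\Phi\varphi(x)\le C_L\min(|x|,|x|^{-L})$.

For integers $0\le k_1<k_2<\cdots$, put $G_n=\sum_{i\le n}\varphi(2^{k_i}\cdot)$. Then, uniformly in $n$,
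$$
s_\Phi G_n(x)\le\sum_{k\ge0}s_\Phi\varphi(2^kx)\le C_L(1+|x|)^{-L}. \tag{16}
$$

The function $v(y,\varepsilon)=\Phi_\varepsilon*\varphi(y)$ belongs to $L_2(\{|y|<\varepsilon\},\varepsilon^{-d-1}dy\,d\varepsilon)$. It is nonzero in that space, by real analyticity. Its dilates $v(2^k\cdot,2^k\cdot)$ have equal norms and tend weakly to zero. If the $k_i$ grow fast enough, then $S_\Phi G_n(0)^2\ge n\|v\|^2/2$. By lower semicontinuity, $S_\Phi G_n\ge c\sqrt n$ on a ball of some measure $\delta_n\in(0,1)$.

Let $h\in E$ be nonnegative and nonincreasing, and take $f=G_n\otimes h$. For a set $\Omega$ of finite positive measure, $1_\Omega\otimes h$ has decreasing rearrangement $h(\cdot/|\Omega|)$. Splitting (16) into dyadic annuli, with $L$ large, gives $\|s_\Phi f\|_E\le C\|h\|_E$. Statement 3 now yields
$$
c\sqrt n\,\|h(\cdot/\delta_n)\|_E\le\|S_\Phi f\|_E\le C\|h\|_E.
$$
For large $n$, the dilation by $1/\delta_n>1$ has norm less than $1$. $\square$

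**Proof of the Corollary.** We use the transference of [XXX, Section 8]. Let $x=\sum_n\widehat x(n)\mathbf u^n$ have polynomially bounded coefficients, where the $\mathbf u^n$ are the canonical unitary monomials. Multipliers act on the coefficients, with $m_z(0)=0$.

The periodic distribution $g(y)=\sum_n\widehat x(n)e^{2\pi in\cdot y}\mathbf u^n$ is admissible, because $|\widehat\phi(n)|\le C(1+|n|)^{-J}\|\phi\|_{b,J}$. For each $y$, the truncations of $\mathsf Sg(y)$ are the images of those of $\mathsf Sx$ under a trace-preserving automorphism. Thus $\mu(\mathsf Sg)=\mu(\mathsf Sx)$. The periodic case of Theorem A applies, and the proof of $1\Rightarrow2$ is unchanged. $\square$

## 6. Atomic decompositions

Let $0<p\le1$. Let $(\mathcal R_j)$ be a filtration of $(\mathcal R,\nu)$ with trace-preserving conditional expectations $\mathbb E_j$. For $F=(F_j)\in\ell_2(L_2(\mathcal R))$, let $\|F\|_2$ be its Hilbert norm and put
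$$
\|F\|_{(p)}=\Big\|\Big(\sum_j\mathbb E_j|F_j|^2\Big)^{1/2}\Big\|_p.
$$
Call $F$ *simple* if, after a shift of indices, it is a finite sequence $(F_j)_{j=1}^n$ in $\mathcal R$ with $F_j=F_je$ for a finite-trace projection $e\in\mathcal R_1$.

**Lemma 5.** *Let $F$ be simple. There are projections $e_{j,k}\in\mathcal R_j$ and $\rho_{i,k}\in\mathcal R_i$, for $1\le i,j\le n$ and $k\in\mathbb Z$, with the following properties. The sequences*
$$
B^{i,k}=\big(1_{j\ge i}\,F_j\,e_{j,k+1}\,\rho_{i,k}\big)_j
$$
*satisfy $F=\sum_{i,k}B^{i,k}$, with absolute convergence in $\ell_2(L_2)$, and*
$$
\sum_{i,k}\|B^{i,k}\|_2^p\,\nu(\rho_{i,k})^{1-p/2}\le C_p\|F\|_{(p)}^p. \tag{17}
$$

*Proof.* Put $A_j=\sum_{i\le j}\mathbb E_i|F_i|^2$ and $\Lambda_k=\nu(\log(1+4^{-k}A_n))$. The scalar inequality $\sum_k2^{kp}\log(1+4^{-k}u)\le C_pu^{p/2}$ gives
$$
\sum_k2^{kp}\Lambda_k\le C_p\|F\|_{(p)}^p. \tag{18}
$$
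Let $q_j^k$ be the Cuculescu projections of $(A_j)$ at level $4^k$. By (5), $\nu(1-q_n^k)\le2\Lambda_k$. Also,
$$
\nu(q_n^kA_nq_n^k)\le\int_0^\infty\min(4^k,\mu_s(A_n))\,ds\le2\cdot4^k\Lambda_k.
$$
Adding (6) with $U_j=\mathbb E_j|F_j|^2$, we obtain
$$
\sum_j\|F_jq_j^k\|_2^2=\sum_j\nu\big(q_j^k\,\mathbb E_j|F_j|^2\big)\le4^{k+1}\Lambda_k. \tag{19}
$$

Following Randrianantoanina [R1], put $e_{j,k}=\bigwedge_{l\ge k}q_j^l$. These projections decrease in $j$ and increase in $k$. They equal $1$ for $j=0$ and for large $k$. Set $\rho_{i,k}=e_{i-1,k}-e_{i,k}$. For fixed $k$, the $\rho_{i,k}$ are mutually orthogonal. Hence
$$
\sum_i\nu(\rho_{i,k})\le2\sum_{l\ge k}\Lambda_l,\qquad\sum_i\|B^{i,k}\|_2^2\le4^{k+2}\Lambda_{k+1}. \tag{20}
$$

We have $\sum_iB_j^{i,k}=F_je_{j,k+1}(1-e_{j,k})=F_j(e_{j,k+1}-e_{j,k})$. By (18), $4^k\Lambda_k=O(2^{k(2-p)})$. So (19) gives $F_je_{j,k}\to0$ in $L_2$ as $k\to-\infty$, and the series telescopes to $F$. It converges absolutely by (20).

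By Hölder's inequality, the left side of (17) is at most
$$
\Big(\sum_{i,k}2^{k(p-2)}\|B^{i,k}\|_2^2\Big)^{p/2}\Big(\sum_{i,k}2^{kp}\nu(\rho_{i,k})\Big)^{1-p/2}.
$$
By (18) and (20), both sums are at most $C_p\|F\|_{(p)}^p$. $\square$

**Proof of Theorem D.** For a finite bounded martingale $x$, apply Lemma 5 to $F_j=dx_{j+1}$. For $j\ge i$, the factor $e_{j,k+1}\rho_{i,k}$ belongs to $\mathcal M_j$. Hence the $B_j^{i,k}$ are again martingale differences. Their sum $y_{i,k}=\sum_jB_j^{i,k}$ satisfies
$$
\mathbb E_iy_{i,k}=0,\qquad y_{i,k}=y_{i,k}\rho_{i,k},\qquad\|y_{i,k}\|_2=\|B^{i,k}\|_2.
$$
So $y_{i,k}$ is an atom multiplied by $\|B^{i,k}\|_2\,\tau(\rho_{i,k})^{1/p-1/2}$.

The series $x=x_1+\sum y_{i,k}$ converges in $L_2$, hence in $\mathsf h_p^c$. The coefficient estimate follows from (17) and $\|x_1\|_p\le\|x\|_{\mathsf h_p^c}$.

A general $x\in\mathsf h_p^c$ is a sum of finite bounded martingales $x^{(n)}$ with $\sum_n\|x^{(n)}\|_{\mathsf h_p^c}^p\le C\|x\|_{\mathsf h_p^c}^p$. Decompose each of them. The combined series converges unconditionally, by the known converse estimate $\|\sum c_i\mathfrak a_i\|_{\mathsf h_p^c}^p\lesssim\sum|c_i|^p$. $\square$

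**Proof of Theorem C.** For $R$ as in (b), put $N_R(f)=\|(\sum_n|R_nf|^2)^{1/2}\|_p^p$. This is the $p$th power of the $L_p$ quasi-norm of a column matrix. It is therefore subadditive and lower semicontinuous on $L_2(\mathcal N)$.

*Step 1: $N_R(\mathfrak a)\le C$ for every $p$-atom.* Write $\mathfrak a=\sum_v\alpha_v\otimes y_v$, with $(y_v)$ orthonormal in $L_2(\mathcal M)$. The scalar functions $\alpha_v$ are supported in $Q$ and have vanishing moments up to order $n_0$. Any such scalar function $\alpha$ satisfies the classical bound $\|\alpha\|_{H^p}\le C|Q|^{1/p-1/2}\|\alpha\|_2$; see [G, Chapter 2].

Since $R_n\mathfrak a=(R_n\mathfrak a)e$, Hölder's inequality in $e\mathcal Me$ gives
$$
N_R(\mathfrak a)\le\tau(e)^{1-p/2}\int\Big(\sum_v\|R\alpha_v(x)\|_{\ell_2}^2\Big)^{p/2}dx.
$$
By the Khintchine–Kahane inequality for independent random signs, the integral is at most
$$
C\,\mathbf E\Big\|R\sum_v\pm\alpha_v\Big\|_{L_p(\ell_2)}^p\le C|Q|^{1-p/2}\,\mathbf E\Big\|\sum_v\pm\alpha_v\Big\|_2^p\le C|Q|^{1-p/2}\|\mathfrak a\|_2^p.
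$$
The size condition on $\mathfrak a$ completes Step 1.

*Step 2: decomposition of $f$.* Assume $\|\mathsf Sf\|_p<\infty$. We pass from sequences to functions as in [CMS]. Choose $\phi\in C_c^\infty$, supported in the unit ball, with vanishing moments up to order $n_0$ and with $\widehat\phi\ne0$ on $\{1/2\le|\xi|\le2\}$. A high power of the Laplacian applied to a narrow bump function will do. Dividing a dyadic partition of unity by $\widehat\phi$, we find $m\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\sum_j(\widehat\phi m)(2^{-j}\xi)=1$ for $\xi\neq0$.

By Plancherel's theorem, $\Pi F=\sum_j\phi_{2^{-j}}*F_j$ is bounded from $\ell_2(L_2(\mathcal N))$ to $L_2(\mathcal N)$. For $F_j=m(2^{-j}D)f$ we have $\Pi F=f$.

Use the dyadic filtration. Then $\mathbb E_j|F_j|^2\le2^dM_j|F_j|^2$, and $(\sum_jM_j|F_j|^2)^{1/2}$ is the square function of a nondegenerate system. Theorem B gives $\|F\|_{(p)}\le C\|\mathsf Sf\|_p$.

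The sequence $F$ can be approximated by compactly supported simple sequences, simultaneously in $\|\cdot\|_2$ and $\|\cdot\|_{(p)}$. First truncate in $j$. Then multiply on the right by finite-trace projections $P=1_{Q_N}\otimes e\uparrow1$. Both steps converge by order continuity of $L_1$ and $L_{p/2}$. Finally, approximate in $L_2$ by bounded sequences with the same right support. This suffices because $\|G\|_{(p)}\le\nu(P)^{1/p-1/2}\|G\|_2$ when $G=GP$ and $P$ belongs to every subalgebra involved.

Thus $F=\sum_nF^{(n)}$ in $\ell_2(L_2)$, where the $F^{(n)}$ are simple and compactly supported, and $\sum_n\|F^{(n)}\|_{(p)}^p\le C\|F\|_{(p)}^p$. Apply Lemma 5 to each $F^{(n)}$.

On a cube $Q\in\mathcal D_i$, the projection $\rho_{i,k}$ has a constant value $\rho_Q$. The function $\Pi(1_QB^{i,k})$ is supported in $3Q$, has the required vanishing moments, and is unchanged by right multiplication by $\rho_Q$. It is therefore a $p$-atom multiplied by a coefficient of size at most
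$$
C\|1_QB^{i,k}\|_2\big(|Q|\tau(\rho_Q)\big)^{1/p-1/2}.
$$
By Hölder's inequality, the sum over $Q$ of the $p$th powers of these coefficients is at most $C\|B^{i,k}\|_2^p\,\nu(\rho_{i,k})^{1-p/2}$. By (17), we obtain an expansion
$$
f=\sum_\iota c_\iota\mathfrak a_\iota,\qquad\sum_\iota|c_\iota|^p\le C\|\mathsf Sf\|_p^p.
$$
It converges in $L_2$ as an iterated series, summed first within each $F^{(n)}$ and then over $n$.

*Step 3: conclusion.* For every finite index set $I$, Step 1, subadditivity and lower semicontinuity give
$$
N_R\Big(f-\sum_{\iota\in I}c_\iota\mathfrak a_\iota\Big)\le C\sum_{\iota\notin I}|c_\iota|^p. \tag{21}
$$
Taking $I=\emptyset$ proves (b).

The scalar Littlewood–Paley inequality for $H^p$ [G, Chapter 2] says that $R=(m(2^{-j}D))_j$ satisfies the hypothesis of (b). For this $R$, Theorem B gives $N_R\approx\|\mathsf S(\cdot)\|_p^p$. So (21) shows that our expansion converges as required in (a). Conversely, Step 1 and subadditivity give $\|\mathsf Sf\|_p^p\le C\sum|c_\iota|^p$ for every expansion allowed in (a). $\square$
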